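\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\oh}{h_{\mathrm{odd}}}
\newcounter{claim}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claim}\noindent(\theclaim) \emph{#1}\par\medskip}

\title{Complete minors in uniquely colorable even-hole-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hadwiger's conjecture is false in general, but it is open for even-hole-free graphs. We do not settle that problem in full. We prove the conjecture, in the stronger form that asks for odd minors, for all uniquely colorable even-hole-free graphs.

This follows from the unrooted form of a conjecture of Kriesell, which we prove for every graph with a bisimplicial vertex: if such a graph has a $k$-coloring in which every two color classes induce a connected graph, then it has an odd $K_k$ minor. We also show that, in an even-hole-free graph, a $k$-coloring has this property exactly when it is the only $k$-coloring. Hence uniquely colorable even-hole-free graphs can be recognized and colored in quasi-polynomial time.
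\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite, simple and non-null unless we say otherwise. A \emph{hole} is an induced cycle with at least four vertices, and a graph is \emph{even-hole-free} if each of its holes has odd length. A vertex is \emph{bisimplicial} if its neighbors can be covered by two cliques, either of which may be empty.

A \emph{$k$-coloring} of $G$ is a partition of $V(G)$ into $k$ non-empty stable sets, called its \emph{classes}. The least such $k$ is $\chi(G)$. We call $G$ \emph{uniquely $k$-colorable} if $\chi(G)=k$ and $G$ has only one $k$-coloring. A \emph{Kempe coloring} is a coloring in which the union of any two classes induces a connected graph.

A graph has a \emph{$K_t$ minor} if it has $t$ pairwise disjoint subtrees with an edge between every two of them. It has an \emph{odd $K_t$ minor} if, in addition, the vertices of these trees can be labeled with $0$ and $1$ so that
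\begin{enumerate}[(i)]
\item the ends of each edge of each tree have different labels; and
\item every two of the trees are joined by an edge whose ends have equal labels.
\end{enumerate}
We write $\oh(G)$ for the largest $t$ such that $G$ has an odd $K_t$ minor.

Hadwiger conjectured that every graph $G$ has a $K_{\chi(G)}$ minor. The variant with odd minors was disproved by K\"uhn, Sauermann, Steiner and Wigderson \cite{KSSW}, and a counterexample to the original conjecture has since been announced \cite{OpenAI}. That counterexample has no stable set of size three, and the following case remains open (see \cite{Song}).

\begin{conjecture}\label{con:hadwiger}
Every even-hole-free graph $G$ has a $K_{\chi(G)}$ minor.
\end{conjecture}

The coloring of a uniquely colorable graph is a Kempe coloring. In his study of Hadwiger's conjecture for uniquely colorable graphs, Kriesell proposed the following.

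\begin{conjecture}[\cite{Kriesell}]\label{con:kriesell}
Suppose that $G$ has a Kempe coloring with $k$ classes, and let $R$ contain exactly one vertex of each class. Then $G$ has a $K_k$ minor in which each tree contains a vertex of $R$.
\end{conjecture}

The \emph{unrooted form} of Conjecture~\ref{con:kriesell} asks only for a $K_k$ minor. We prove it, with odd minors, as soon as $G$ has one bisimplicial vertex.

\begin{theorem}\label{thm:kempe}
If $G$ has a bisimplicial vertex and a Kempe coloring with $k$ classes, then $G$ has an odd $K_k$ minor.
\end{theorem}

This applies to even-hole-free graphs, by a theorem of Chudnovsky and Seymour \cite{CS}. It also applies to circular-arc graphs, where any vertex whose arc is minimal under inclusion is bisimplicial. For even-hole-free graphs we can say exactly when the hypothesis holds. Our main result is as follows.

\begin{theorem}\label{thm:main}
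Let $G$ be an even-hole-free graph with $n$ vertices, and let $\mathcal S$ be a $k$-coloring of $G$. The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is uniquely $k$-colorable;
\item $\mathcal S$ is a Kempe coloring;
\item $|E(G)|=(k-1)n-\binom k2$.
\end{enumerate}
If they hold, then $G$ has an odd $K_k$ minor.
\end{theorem}

So Conjecture~\ref{con:hadwiger} holds for uniquely colorable graphs. The proof has an algorithmic consequence.

\begin{theorem}\label{thm:algorithm}
There is a quasi-polynomial-time algorithm that decides whether a given even-hole-free graph is uniquely colorable, and if so finds its optimal coloring.
\end{theorem}

These results fall short of Conjecture~\ref{con:hadwiger}, and of Conjecture~\ref{con:kriesell} with prescribed $R$. For arbitrary even-hole-free graphs we prove the next inequality, in which $\Delta(G)$ is the maximum degree. It is weaker than both the odd form of Conjecture~\ref{con:hadwiger} and the bound conjectured by Reed \cite{Reed}, apart from the rounding in the latter.

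\begin{theorem}\label{thm:degree}
Every even-hole-free graph $G$ satisfies $\chi(G)\le \frac12\bigl(\Delta(G)+1+\oh(G)\bigr)$.
\end{theorem}

\subsection*{Further context}

Hadwiger's conjecture is known for line graphs \cite{RS}, for quasi-line graphs \cite{CF}, and for several subclasses of even-hole-free graphs \cite{CV}. For the whole class, Song \cite{Song} proved that $2t-5$ colors suffice when there is no $K_t$ minor and $t\ge7$.

Kriesell proved Hadwiger's conjecture for uniquely $k$-colorable graphs with $k\le 6$ in \cite{Kriesell}, and with $k\le10$ in \cite{Kriesell10}. The closest earlier result to Theorem~\ref{thm:kempe} is due to Kriesell and Mohr \cite{KM}, who proved Conjecture~\ref{con:kriesell} for line graphs. Their theorem allows any choice of $R$, which ours does not. Ours covers a much larger class and gives an odd minor.

The minor in Theorem~\ref{thm:kempe} cannot always be taken to be a clique. Color the edge $xy$ of the complete graph on $\mathbb Z_5$ with $x+y$. Any two colors form a path with four edges. This gives a Kempe coloring of the line graph with five classes, although the line graph has no clique of size five. We do not know whether such examples exist among even-hole-free graphs. Xu \cite{Xu} observed that a uniquely $k$-colorable graph has at least $(k-1)n-\binom k2$ edges, and conjectured that equality forces a clique of size $k$. This is false for general graphs \cite{AMS}. Theorem~\ref{thm:main} shows that equality always holds for uniquely $k$-colorable even-hole-free graphs, and that it forces an odd $K_k$ minor.

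\subsection*{Terminology and notation}

For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$. We write $N(v)$ for the set of neighbors of $v$, and put $d(v)=|N(v)|$ and $N[v]=N(v)\cup\{v\}$. If $a$ is a function on $V(G)$, then $a(X)=\sum_{u\in X}a(u)$. For stable sets $S$ and $T$, let $c(S,T)$ be the number of components of $G[S\mathbin\triangle T]$, where $\triangle$ denotes symmetric difference. Thus $c(S,T)=0$ if and only if $S=T$.

\section{Tools}

We use three results from the literature.

\subsection{Even-hole-free graphs}

\begin{theorem}[\cite{CS}]\label{thm:bisimplicial}
Every even-hole-free graph has a bisimplicial vertex.
\end{theorem}

\begin{theorem}[\cite{CGHLS}]\label{thm:mwis}
A stable set of maximum weight in an even-hole-free graph with positive vertex weights can be found in quasi-polynomial time.
\end{theorem}

\subsection{Matroid union}

The next statement is the matroid union theorem of Nash-Williams and Edmonds; see \cite[Chapter 42]{Schrijver}.

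\begin{theorem}\label{thm:union}
Let $(M_i)_{i\in I}$ be matroids on a finite set $X$, with rank functions $\rho_i$. The maximum of $\sum_{i\in I}|X_i|$, over pairwise disjoint sets $X_i\subseteq X$ with $X_i$ independent in $M_i$, equals
\[
\min_{Z\subseteq X}\Bigl(|X\setminus Z|+\sum_{i\in I}\rho_i(Z)\Bigr).
\]
\end{theorem}

\section{Contracting Kempe chains}

In this section, we turn two-colored paths into odd minors and prove Theorems~\ref{thm:kempe} and~\ref{thm:degree}.

The first lemma, without its labels, belongs to a problem studied by K\"undgen, Pelsmajer and Ramamurthi \cite{KPR}: which systems of paths yield rooted minors? A statement of this kind for bipartite patterns appears in work of Biswal, Lee and Rao \cite{BLR}. We also recall seeing matroid union applied to it in unpublished work for which we cannot give a reference. We therefore claim neither the unlabeled statement nor that approach as new. We give a full proof, keeping track of parity.

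\begin{lemma}\label{lem:bipartite}
Let $I$ and $J$ be disjoint non-empty finite sets. Let $(W_p)_{p\in I\cup J}$ be pairwise disjoint stable sets in a graph $H$, and let $r_p\in W_p$ for each $p$. Assume that $r_i$ and $r_j$ lie in one component of $H[W_i\cup W_j]$ for all $i\in I$ and $j\in J$. Then $H$ has pairwise disjoint subtrees $(F_p)_{p\in I\cup J}$, with vertices labeled $0$ and $1$, such that
\begin{enumerate}[(i)]
\item $F_p$ contains $r_p$, and $r_p$ has label $0$;
\item the ends of each edge of $F_p$ have different labels; and
\item for all $i\in I$ and $j\in J$, some edge between $F_i$ and $F_j$ has ends with equal labels.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$. For $i\in I$ and $j\in J$, fix a path $P_{ij}$ from $r_i$ to $r_j$ in $H[W_i\cup W_j]$. Passing to a subgraph and restricting the sets $W_p$, we may assume that $H$ is the union of these paths. Put
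\[
U_I=\bigcup_{i\in I}(W_i\setminus\{r_i\}),\qquad U_J=\bigcup_{j\in J}(W_j\setminus\{r_j\}).
\]
By symmetry, assume that $|U_I|\le|U_J|$. If $U_J$ is empty, then so is $U_I$, and each $P_{ij}$ is a single edge. In that case the one-vertex trees $\{r_p\}$, all labeled $0$, are as required. So assume that $U_J\ne\emptyset$.

For $i\in I$, we define a multigraph $M_i$ with vertex set $W_i$ and edge set $U_J$. Let $w\in W_j\setminus\{r_j\}$ with $j\in J$. If $w$ lies on $P_{ij}$, then it is an interior vertex of that path, and the edge $w$ of $M_i$ joins its two neighbors on the path. Otherwise, $w$ is a loop of $M_i$ at $r_i$. Let $\rho_i$ be the rank function of the cycle matroid of $M_i$. Then
\[
\sum_{i\in I}\rho_i(U_J)\le\sum_{i\in I}(|W_i|-1)=|U_I|\le|U_J|.
\]
Hence we may choose a non-empty set $X\subseteq U_J$, minimal under inclusion, with $\sum_{i\in I}\rho_i(X)\le|X|$.

\sta{\label{c:bases}There are pairwise disjoint subsets $(X_i)_{i\in I}$ of $X$ such that $X_i$ is a maximal forest of $M_i$ among the edges in $X$.}

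Let $Z$ be a proper subset of $X$. We have $\sum_i\rho_i(Z)\ge|Z|$: this is clear if $Z$ is empty, and follows from the minimality of $X$ otherwise. Consequently
\[
|X\setminus Z|+\sum_{i\in I}\rho_i(Z)\ \ge\ |X|\ \ge\ \sum_{i\in I}\rho_i(X).
\]
For $Z=X$, the first and last expressions are equal. By Theorem~\ref{thm:union}, there are disjoint forests $X_i\subseteq X$ of total size $\sum_i\rho_i(X)$. Since $|X_i|\le\rho_i(X)$ for each $i$, equality holds for each $i$. This proves (\ref{c:bases}).

\medskip

Call the vertex set $D$ of a component of $(W_i,X_i)$ an \emph{$i$-block}; it may be a single vertex. Subdivide each edge $w$ of this component, using the vertex $w$ of $H$. The result is a subtree $T_D$ of $H$, one side of whose bipartition is $D$ while the other lies in $X_i$. These trees are pairwise disjoint, because the sets $X_i$ are.

Obtain $H'$ from $H$ by deleting $X$, identifying each block to a single vertex, and removing parallel edges. For $i\in I$, let $W_i'$ be the set of $i$-blocks, and let $r_i'$ be the block containing $r_i$. For $j\in J$, put $W_j'=W_j\setminus X$ and $r_j'=r_j$. The sets $W_p'$ are stable and pairwise disjoint.

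\sta{\label{c:links}For all $i\in I$ and $j\in J$, the vertices $r_i'$ and $r_j'$ lie in one component of $H'[W_i'\cup W_j']$.}

If $w\in X$ lies on $P_{ij}$, then by the maximality in (\ref{c:bases}), its two neighbors on $P_{ij}$ belong to the same $i$-block. So omitting the vertices of $X$ from $P_{ij}$ and replacing each vertex of $W_i$ by its block gives a walk from $r_i'$ to $r_j'$. This proves (\ref{c:links}).

\medskip

Since $X\neq\emptyset$, the graph $H'$ has fewer vertices than $H$. By induction, it has labeled trees $F_p'$ satisfying (i)--(iii). Replace each block $D$ occurring in these trees by $T_D$. Give the vertices in $D$ the label that $D$ had in $H'$, and give the other vertices of $T_D$ the opposite label. Each edge $Dw$ of $H'$ comes from an edge $uw$ of $H$ with $u\in D$, and we use this edge in its place. The replacement preserves the labels at the ends of the edge. We obtain pairwise disjoint subtrees of $H$ satisfying (i)--(iii).
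\end{proof}

At a bisimplicial vertex, the two cliques provide the adjacencies that Lemma~\ref{lem:bipartite} does not.

\begin{lemma}\label{lem:complete}
Let $v\in V(G)$, and let $I$ and $J$ be disjoint finite sets. Let $(W_p)_{p\in I\cup J}$ be pairwise disjoint stable subsets of $V(G)\setminus\{v\}$, and let $r_p\in W_p\cap N(v)$ for each $p$. Assume that $\{r_i:i\in I\}$ and $\{r_j:j\in J\}$ are cliques, and that $r_i$ and $r_j$ lie in one component of $G[W_i\cup W_j]$ for all $i\in I$ and $j\in J$. Then $\oh(G)\ge|I|+|J|+1$.
\end{lemma}

\begin{proof}
If $I$ or $J$ is empty, then $v$ and the vertices $r_p$ form a clique of the required size, and we label them all $0$. Otherwise, apply Lemma~\ref{lem:bipartite} to $G\setminus v$, and add the one-vertex tree $\{v\}$ with label $0$. The edges $vr_p$ have both ends labeled $0$. So do the edges $r_pr_q$ with $p,q$ both in $I$ or both in $J$. The remaining pairs of trees are covered by Lemma~\ref{lem:bipartite}(iii).
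\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kempe}]
Let $S_1,\dots,S_k$ be a Kempe coloring, and let $v$ be bisimplicial; say $v\in S_k$. Partition $N(v)$ into cliques $Q_1$ and $Q_2$. For $p<k$, the graph $G[S_p\cup S_k]$ is connected and has at least two vertices, so $v$ has a neighbor $r_p\in S_p$. Put $I=\{p:r_p\in Q_1\}$ and $J=\{p:r_p\in Q_2\}$. Since $G[S_i\cup S_j]$ is connected for all $i\in I$ and $j\in J$, Lemma~\ref{lem:complete} applies with $W_p=S_p$, and gives $\oh(G)\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Neither $\Delta$ nor $\oh$ increases on passing to an induced subgraph. So we may assume that $\chi(G)=k+1\ge2$ and that deleting any vertex lowers $\chi$. By Theorem~\ref{thm:bisimplicial}, there is a vertex $v$ such that $N(v)$ is the union of disjoint cliques $Q_1$ and $Q_2$. Let $W_1,\dots,W_k$ be a $k$-coloring of $G\setminus v$. Each class meets $N(v)$, since $\chi(G)>k$.

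Let $I$ index the classes that meet $Q_1$ but not $Q_2$, and let $J$ index those that meet $Q_2$ but not $Q_1$. Let $b$ be the number of classes that meet both. Then $d(v)=k+b$ and $|I|+|J|=k-b$. For $p\in I\cup J$, let $r_p$ be the only neighbor of $v$ in $W_p$.

Suppose that $r_i$ and $r_j$ lie in different components of $G[W_i\cup W_j]$ for some $i\in I$ and $j\in J$. Exchange the colors $i$ and $j$ on the component containing $r_i$. No neighbor of $v$ now has color $i$, contrary to $\chi(G)>k$. Thus Lemma~\ref{lem:complete} applies, and $\oh(G)\ge k-b+1$. It follows that $\Delta(G)+\oh(G)\ge2k+1=2\chi(G)-1$.
\end{proof}

\section{Counting Kempe chains}

In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:algorithm}. We start from the familiar fact that the union of two stable sets in an even-hole-free graph induces a forest (see, for example, \cite{HTT}). It makes the number of components an affine function of each of the two sets.

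\begin{lemma}\label{lem:identity}
Let $G$ be an even-hole-free graph with $n$ vertices, and let $S_1,\dots,S_k$ be a $k$-coloring of $G$. Put $a(u)=d(u)+2-k$ for $u\in V(G)$. Then every stable set $T$ satisfies
\[
a(T)=n-\sum_{i=1}^kc(S_i,T).
\]
Moreover, $\sum_{i<j}c(S_i,S_j)=(k-1)n-|E(G)|$.
\end{lemma}

\begin{proof}
Let $S$ be a stable set. The graph $G[S\mathbin\triangle T]$ is bipartite, so a shortest cycle in it would be an even hole. Hence it is a forest. Let $e(S,T)$ be the number of pairs $(s,t)\in S\times T$ with $s$ adjacent to $t$. A vertex of $S\cap T$ has no neighbor in $S\cup T$, so this forest has exactly $e(S,T)$ edges. Therefore
\[
c(S,T)=|S|+|T|-2|S\cap T|-e(S,T).
\]
Summing over $S=S_1,\dots,S_k$ gives
\[
\sum_{i=1}^kc(S_i,T)=n+(k-2)|T|-\sum_{u\in T}d(u)=n-a(T),
\]
which is the first assertion. Now sum this over $T=S_1,\dots,S_k$. Since $a(V(G))=2|E(G)|+(2-k)n$, we obtain $2\sum_{i<j}c(S_i,S_j)=2(k-1)n-2|E(G)|$.
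\end{proof}

The classes of a Kempe coloring can therefore be recovered from the degrees.

\begin{lemma}\label{lem:weights}
With the notation of Lemma~\ref{lem:identity}, assume that $S_1,\dots,S_k$ is a Kempe coloring. Then $a(S_i)=n-k+1$ for each $i$, and $a(T)\le n-k$ for every other stable set $T$, including the empty set.
\end{lemma}

\begin{proof}
If $T=S_j$, then $c(S_j,T)=0$ and $c(S_i,T)=1$ for all $i\ne j$. If $T$ is not a class, then $c(S_i,T)\ge1$ for all $i$. Both assertions follow from Lemma~\ref{lem:identity}.
\end{proof}

We are ready to prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mathcal S=\{S_1,\dots,S_k\}$. For $i\neq j$ we have $c(S_i,S_j)\ge1$, with equality if and only if $G[S_i\cup S_j]$ is connected. So (ii) and (iii) are equivalent, by the second assertion of Lemma~\ref{lem:identity}.

Suppose that (ii) fails, say because $G[S_i\cup S_j]$ is disconnected. Exchanging $i$ and $j$ on one component gives either a coloring with fewer classes or a different $k$-coloring. Thus (i) fails.

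Now assume (ii), and let $T_1,\dots,T_k$ be disjoint stable sets, possibly empty, with union $V(G)$. By Lemma~\ref{lem:weights},
\[
\sum_{j=1}^ka(T_j)=a(V(G))=k(n-k+1),
\]
and no term on the left exceeds $n-k+1$. Each term is therefore equal to $n-k+1$, and so each $T_j$ belongs to $\mathcal S$. In particular, no $T_j$ is empty. Hence $\chi(G)=k$ and $\mathcal S$ is the only $k$-coloring, which proves (i).

Finally, if (ii) holds, then $G$ has an odd $K_k$ minor by Theorems~\ref{thm:bisimplicial} and~\ref{thm:kempe}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Let $G$ have $n$ vertices. The function $k\mapsto(k-1)n-\binom k2$ is strictly increasing on $\{1,\dots,n\}$, so it takes the value $|E(G)|$ for at most one such $k$. If there is no such $k$, we reject, which is correct by Theorem~\ref{thm:main}. We also reject if some vertex has degree less than $k-1$, since in a Kempe coloring each vertex has a neighbor in every other class.

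The weights $a(u)=d(u)+2-k$ are now positive. For each vertex $u$, apply Theorem~\ref{thm:mwis} to $G\setminus N[u]$ to find a stable set $T_u$ of maximum weight among those containing $u$. We accept if the distinct sets $T_u$ form a $k$-coloring of $G$, and reject otherwise.

If we accept, then $G$ is uniquely $k$-colorable by Theorem~\ref{thm:main}, and we have found its coloring. Conversely, suppose that $G$ is uniquely colorable. Then $k=\chi(G)$ by Theorem~\ref{thm:main}, and $T_u$ is the class containing $u$ by Lemma~\ref{lem:weights}. So we accept.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} S.~Akbari, V.~S. Mirrokni and B.~S. Sadjad, $K_r$-free uniquely vertex colorable graphs with minimum possible edges, \emph{J. Combin. Theory Ser. B} 82 (2001).

\bibitem{BLR} P.~Biswal, J.~R. Lee and S.~Rao, Eigenvalue bounds, spectral partitioning, and metrical deformations via flows, \emph{J. ACM} 57 (2010).

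\bibitem{CV} K.~Cameron and K.~Vu\v{s}kovi\'c, Hadwiger's conjecture for some hereditary classes of graphs: a survey, \emph{Bull. EATCS} 131 (2020).

\bibitem{CF} M.~Chudnovsky and A.~Ovetsky Fradkin, Hadwiger's conjecture for quasi-line graphs, \emph{J. Graph Theory} 59 (2008).

\bibitem{CGHLS} M.~Chudnovsky, P.~Gartland, S.~Hajebi, D.~Lokshtanov and S.~Spirkl, Tree independence number IV. Even-hole-free graphs, \emph{Proc. SODA} (2025).

\bibitem{CS} M.~Chudnovsky and P.~Seymour, Even-hole-free graphs still have bisimplicial vertices, \emph{J. Combin. Theory Ser. B} 161 (2023), 331--381.

\bibitem{HTT} E.~Husi\'c, S.~Thomass\'e and N.~Trotignon, The independent set problem is FPT for even-hole-free graphs, \emph{Proc. IPEC} (2019).

\bibitem{Kriesell} M.~Kriesell, Unique colorability and clique minors, \emph{J. Graph Theory} 85 (2017).

\bibitem{Kriesell10} M.~Kriesell, A note on uniquely 10-colorable graphs, \emph{J. Graph Theory} 98 (2021).

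\bibitem{KM} M.~Kriesell and S.~Mohr, Rooted complete minors in line graphs with a Kempe coloring, \emph{Graphs Combin.} 35 (2019).

\bibitem{KSSW} M.~K\"uhn, L.~Sauermann, R.~Steiner and Y.~Wigderson, Disproof of the odd Hadwiger conjecture, preprint (2025).

\bibitem{KPR} A.~K\"undgen, M.~J. Pelsmajer and R.~Ramamurthi, Finding minors in graphs with a given path structure, \emph{J. Graph Theory} 79 (2015).

\bibitem{OpenAI} OpenAI, A counterexample to Hadwiger's conjecture, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Reed} B.~Reed, $\omega$, $\Delta$, and $\chi$, \emph{J. Graph Theory} 27 (1998).

\bibitem{RS} B.~Reed and P.~Seymour, Hadwiger's conjecture for line graphs, \emph{European J. Combin.} 25 (2004).

\bibitem{Schrijver} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{Song} Z.-X. Song, Some remarks on even-hole-free graphs, arXiv:2106.01136.

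\bibitem{Xu} S.~Xu, The size of uniquely colorable graphs, \emph{J. Combin. Theory Ser. B} 50 (1990).

\end{thebibliography}

\end{document}
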